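\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}

\title{The reverse Makai inequality for arbitrary open sets\\ and a sharp transport inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the torsional rigidity of every open set $\Omega\subsetneq\R^n$ satisfies
$T(\Omega)\ge\frac{n+1}{2n}\int_\Omega d(x,\partial\Omega)^2\,dx$. No convexity, regularity or topological assumption is made, and a bounded set gives equality exactly when its components are balls. This follows from a more general theorem, which gives the sharp bound of the Wasserstein distance $W_p$ by the negative Sobolev norm $\dot H^{-1,p}$ under the curvature-dimension condition $CD(0,N)$, for every $1<p<\infty$.
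\end{abstract}

\section{Introduction}

Let $n\ge2$, let $\Omega\subsetneq\R^n$ be a non-empty open set, and let $d_\Omega$ be the distance from its complement. We compare the torsional rigidity with the moment of inertia about the boundary,
\[
T(\Omega)=\sup_{\varphi}\frac{\left(\int_\Omega\varphi\,dx\right)^2}{\int_\Omega|\nabla\varphi|^2\,dx},
\qquad\qquad I(\Omega)=\int_\Omega d_\Omega^2\,dx .
\]
The supremum is over non-zero Lipschitz functions with compact support in $\Omega$. Both quantities are homogeneous of degree $n+2$ under dilations.

Estimating $T$ by purely geometric quantities is a problem that goes back to Saint-Venant, and $I$ has a central place in it. For convex sets one has the sharp upper bound
\begin{equation}\label{makai}
T(\Omega)\le I(\Omega),
\end{equation}
due to Makai \cite{Makai} in the plane; see \cite{Crasta,PZ} for higher dimensions. Amato, Gavitone and Sannipoli \cite{AGS} deduce from \eqref{makai} the sharp inequality $T(\Omega)P(\Omega)^2/|\Omega|^3\le\frac{2n^2}{(n+1)(n+2)}$, where $P$ is the perimeter. This had been conjectured in \cite{BBP}; see also the independent work \cite{PP}. Avkhadiev \cite{Avk} showed that $T$ and $I$ are comparable on simply connected plane domains, and general domains were studied in \cite{BBC,BPZ}. No upper bound like \eqref{makai} holds for all open sets: removing finitely many points leaves $T$ unchanged and can make $I$ arbitrarily small.

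A lower bound, on the other hand, needs no hypothesis, since the test function $d_\Omega^2$ gives $T\ge I/4$. On balls the ratio $T/I$ equals $\frac{n+1}{2n}$. Perelmuter \cite{Per} has recently proved the sharp lower bound for bounded convex domains, in every dimension. Earlier it was known for special convex plane domains, such as circumscribed polygons; the history is described in \cite{Per}. This leaves the following question, which to our knowledge was open even for simply connected plane domains.

\begin{question}
Do balls minimize $T/I$ among all open sets?
\end{question}

Our first result answers it affirmatively, and covers the nonlinear torsion problem as well. Throughout the paper $1<p<\infty$ and $q=p/(p-1)$. We set
\[
T_q(\Omega)=\sup_\varphi\left(\frac{\int_\Omega\varphi\,dx}{\|\nabla\varphi\|_{L^q}}\right)^{p},
\qquad
C_{p,N}=\Gamma(p+1)\,\frac{N^p\,\Gamma(N)}{\Gamma(N+p)},\qquad C_{p,\infty}=\Gamma(p+1).
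\]
Thus $T_2=T$ and $C_{2,N}=\frac{2N}{N+1}$.

\begin{theorem}\label{thm:main}
Every non-empty open set $\Omega\subsetneq\R^n$ satisfies
\begin{equation}\label{main}
\int_\Omega d_\Omega^p\,dx\le C_{p,n}\,T_q(\Omega).
\qquad\text{In particular,}\qquad T(\Omega)\ge\frac{n+1}{2n}\,I(\Omega).
\end{equation}
Equality holds for every disjoint union of open balls.
\end{theorem}

In the linear case we also determine all bounded optimal sets.

\begin{theorem}\label{thm:equality}
A bounded open set $\Omega\neq\emptyset$ satisfies $T(\Omega)=\frac{n+1}{2n}I(\Omega)$ if and only if all its connected components are balls.
\end{theorem}

Both sides of \eqref{main} measure the cost of removing the Lebesgue measure from $\Omega$: the left side by optimal transport, the right side in a negative Sobolev norm. Our second aim is to prove the same inequality for an arbitrary target measure. Let $X$ be either
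\begin{itemize}
\item[(a)] a complete connected Riemannian manifold without boundary, of dimension $n\ge2$, or
\item[(b)] a closed convex subset of $\R^n$ with non-empty interior.
\end{itemize}
We write $|x-y|$ for the distance in $X$. Let $\mu=e^{-V}\mathrm{vol}$, with $V$ smooth (on a neighbourhood of $X$, in case (b)). For $n\le N<\infty$, the condition $CD(0,N)$ means
\[
\mathrm{Ric}+\nabla^2V-\frac{\nabla V\otimes\nabla V}{N-n}\ge0\quad\text{on }X.
\]
For $N=n$ this is read as ``$V$ is constant and $\mathrm{Ric}\ge0$''. In case (b) we also allow $N=\infty$, meaning that $V$ is convex. For probability measures $\mu,\nu$ on $X$, let $W_p(\mu,\nu)$ be the Wasserstein distance and let
\[
\|\mu-\nu\|_{\dot H^{-1,p}(\mu)}=\sup\Big\{\int g\,d(\mu-\nu):\ g\text{ Lipschitz with compact support},\ \|\nabla g\|_{L^q(\mu)}\le1\Big\}.
\]
Peyre \cite{Peyre} for $p=2$, and Ledoux \cite{Ledoux} in general, proved that $W_p^p\le p^p\|\mu-\nu\|^p_{\dot H^{-1,p}(\mu)}$. Estimates of this kind are the basis of the PDE approach to random matching \cite{AST,Ledoux}. Without assumptions on $\mu$, the constant $4$ for $p=2$ cannot be lowered (Remark \ref{rem:four}). Under non-negative curvature we obtain the sharp inequality.

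\begin{theorem}\label{thm:transport}
Let $\mu$ be a probability measure on $X$ satisfying $CD(0,N)$. Then, for every probability measure $\nu$ on $X$,
\begin{equation}\label{transport}
W_p^p(\mu,\nu)\le C_{p,N}\,\|\mu-\nu\|^p_{\dot H^{-1,p}(\mu)} .
\end{equation}
If $\mu$ is the uniform measure on a convex body and $N=n$, equality holds for some $\nu\ne\mu$.
\end{theorem}

For instance, the constant for $p=2$ is $\frac43$ on a square and on the two-dimensional sphere. For Gaussian and other smooth log-concave measures it is at most $2$, and $2$ is the best bound independent of the dimension.

Theorems \ref{thm:main} and \ref{thm:transport} both come from an inequality for the Hopf--Lax operator
\[
\Q f(x)=\inf_{y\in X}\Big\{f(y)+\frac{|x-y|^p}{p}\Big\}.
\]

\begin{theorem}\label{thm:dual}
Assume $CD(0,N)$. Let $f:X\to[0,\infty)$ be bounded and lower semicontinuous. Suppose that $f$ vanishes outside a bounded set, and at one point at least. Then
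\[
\int\Q f\,d\mu\le\sup\Big\{\int g\,d\mu-\frac{C_{p,N}^{\,1-q}}{q}\int|\nabla g|^q\,d\mu:\ g\text{ Lipschitz},\ 0\le g\le f\Big\}.
\]
\end{theorem}

Let us describe the idea for $p=2$ and a smooth domain with torsion function $u$. Test functions depending only on $d_\Omega$ cannot work, since they already fail for two disjoint balls of different radii. Decompose $\Omega$ into the normal segments issuing from $\partial\Omega$, and let $m(y)$ be the volume carried by the segment from $y$, per unit boundary area. Both $m$ and $|\nabla u|$ have integral $|\Omega|$ over $\partial\Omega$. Now move the boundary inwards with speed $1/m$. Then $T$ decreases at the rate $\int_{\partial\Omega}|\nabla u|^2/m$, which is at least $|\Omega|$ by the Cauchy--Schwarz inequality. A one-dimensional inequality on each segment shows that $I$ decreases at a rate at most $\frac{2n}{n+1}|\Omega|$. So for $C>\frac{2n}{n+1}$ no non-empty set can minimize $CT-I$ among its own subsets, and this forces $CT-I\ge0$. Minimizers have no a priori regularity, so most of the work consists in performing this variation on an arbitrary open set.

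The one-dimensional inequality uses the crossing argument that \cite{AGS} applies to the perimeter of the inner parallel sets; we apply it to each segment separately. Using minimality only under inward perturbations is in the spirit of Bucur's shape subsolutions \cite{Bucur}. The segments are handled by the needle decomposition of \cite{Klartag,CM}.

\medskip
\noindent\textbf{Plan of the paper:} Section \ref{sec2} recalls the needle decomposition and estimates the volume of boundary layers. Section \ref{sec3} contains the proofs of Theorem \ref{thm:dual} and of inequalities \eqref{main} and \eqref{transport}. Section \ref{sec4} treats sharpness and proves Theorem \ref{thm:equality}.

\section{Notations and preliminary results}\label{sec2}

\subsection{Notations and basic facts}
Topological notions are relative to $X$, whose closed bounded subsets are compact. For an open set $U\ne X$ we write $d_U=\operatorname{dist}(\cdot,X\setminus U)$. We shall often use that the gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree.

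In terms of the Beta function, $C_{p,N}=pN^pB(p,N)$. The log-convexity of $\Gamma$ gives $\Gamma(N+p)\ge N^p\Gamma(N)$, so $C_{p,N}\le C_{p,\infty}$; moreover $C_{p,N}\to C_{p,\infty}$ as $N\to\infty$. In the rest of this section we assume $CD(0,N)$ with $N<\infty$.

\subsection{Distance function and needles}
Let $v:X\to\R$ be $1$-Lipschitz. A \emph{ray} of $v$ is a non-trivial geodesic segment along which $v$ increases with unit speed. A \emph{needle} is the relative interior of a maximal ray; in case (b) we keep only those lying in the interior of $X$ in $\R^n$. Two consecutive rays form a minimizing geodesic, which has no corner. Hence a ray that meets a needle lies in its closure, and distinct needles are disjoint. We parametrize each needle by $t=v$.

We use the following theorem; see \cite[Theorem 1.4 and Section 3]{Klartag} and \cite[Section 3]{CM}.

\begin{theorem}[Needle decomposition]\label{thm:needles}
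The union $\Sigma$ of the needles is measurable and contains almost every point that lies on a ray. There are a measure $\pi$ on the set of needles and, for $\pi$-almost every needle $\gamma$, a positive function $J_\gamma$ on $\gamma$ with $J_\gamma^{1/(N-1)}$ concave, such that
\[
\int_\Sigma\varphi\,d\mu=\int\Big(\int_\gamma\varphi\,J_\gamma\,dt\Big)d\pi(\gamma)
\qquad\text{for all measurable }\varphi\ge0 .
\]
The inner integral is $\pi$-measurable, and the union of a $\pi$-measurable family of needles is measurable.
\end{theorem}

If a needle contains the levels $0<t<t'\le s<\rho$ and extends up to level $\rho$, concavity gives
\begin{equation}\label{mcp}
J_\gamma(t)\le\Big(\frac{\rho-t}{\rho-t'}\Big)^{N-1}J_\gamma(t')\le\Big(1-\frac s\rho\Big)^{1-N}J_\gamma(t').
\end{equation}

Let $U\ne X$ be a bounded open set and take $v=d_U$. Every point of $U$ is joined by a ray to a nearest point of $X\setminus U$. So the needles of $d_U$ fill $U$ up to a null set, and each of them is parametrized by an interval $(0,\ell_\gamma)$. We write $J_\gamma(0)\in[0,\infty)$ for the limit of $J_\gamma$ at $0$.

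\begin{prop}\label{prop:1d}
Let $0<r<\infty$, and let $J>0$ on $(0,r)$ with $J^{1/(N-1)}$ concave. Then
\[
J(0)^{p-1}\,p\int_0^rt^{p-1}J\,dt\le C_{p,N}\Big(\int_0^rJ\,dt\Big)^p .
\]
Equality holds if and only if $J(t)=J(0)(1-t/r)^{N-1}$.
\end{prop}

\begin{proof}
If $J(0)=0$ the inequality is strict. Otherwise, extend $J$ by zero and put
\[
\ell=\frac N{J(0)}\int_0^rJ\,dt,\qquad J_*(t)=J(0)(1-t/\ell)_+^{N-1}.
\]
Then $J$ and $J_*$ have the same integral. By concavity $J\ge J(0)(1-t/r)^{N-1}$ on $(0,r)$, so $r\le\ell$. On $(0,r)$ the function $J^{1/(N-1)}-J_*^{1/(N-1)}$ is concave and tends to $0$ at $0$. Hence there is $t_0\geq0$ such that $J\ge J_*$ before $t_0$ and $J\le J_*$ after $t_0$. It follows that $\int(t^{p-1}-t_0^{p-1})(J-J_*)\,dt\le0$, that is,
\[
\int_0^rt^{p-1}J\,dt\le\int_0^\ell t^{p-1}J_*\,dt=J(0)\,\ell^pB(p,N).
\]
Equality holds exactly when $J=J_*$. Substituting the value of $\ell$ gives the claim.
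\end{proof}

\subsection{Boundary layers}
Fix a non-empty bounded open set $U\neq X$ and write $d=d_U$. For a non-empty compact set $K\subset U$ define
\[
\Phi_K(x)=\max_{z\in K}\big\{d(z)-|x-z|\big\}.
\]
This function is $1$-Lipschitz and $\Phi_K\le d$. It is positive exactly on the union of the inscribed balls $B_{d(z)}(z)$, $z\in K$.

\begin{lemma}\label{lem:layer}
Let $0<\rho\le\min_Kd$.
\begin{itemize}
\item[(i)] For every $\e>0$,
\[
\mu(0<\Phi_K<\e)\le2^{N+2}\,\frac\e\rho\,\mu(\Phi_K\ge\rho/4).
\]
\item[(ii)] Let $S$ be a measurable family of needles of $d$ whose union contains $K$. If $\eta(\e)\to0$ as $\e\to0$, then
\[
\limsup_{\e\to0}\frac1\e\,\mu\big(0<\Phi_K<\e,\ d\le\eta(\e)\big)\le\int_SJ_\gamma(0)\,d\pi(\gamma).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, for $0<\e\le s'<s<\rho$ and $0\le\eta\le\infty$,
\begin{equation}\label{push}
\mu(0<\Phi_K<\e,\ d\le\eta)\le\frac{\e}{s-s'}\Big(1-\frac s\rho\Big)^{1-N}\mu(s'<\Phi_K<s,\ d-\Phi_K\le\eta).
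\end{equation}
Apply Theorem \ref{thm:needles} to $v=\Phi_K$. Let $x$ belong to the set on the left, and let $z\in K$ attain the maximum defining $\Phi_K(x)$. A minimizing geodesic from $x$ to $z$ is a ray of $\Phi_K$ that reaches the level $d(z)\ge\rho$. So almost every such $x$ lies on a needle extending up to level $\rho$. Along this needle $d-\Phi_K$ is non-increasing, because $d$ is $1$-Lipschitz. Therefore its whole portion between the levels $s'$ and $s$ lies in the set on the right. Averaging \eqref{mcp} over $t'\in(s',s)$ gives \eqref{push} on each needle, and we integrate with respect to $\pi$.

(i) For $\e\le\rho/4$, take $s'=\rho/4$, $s=\rho/2$ and $\eta=\infty$ in \eqref{push}. The case $\e=\rho/4$ also gives $\mu(\Phi_K>0)\le(2^{N-1}+1)\,\mu(\Phi_K\ge\rho/4)$, which settles $\e>\rho/4$.

(ii) Take $s'=\e$ and $\eta=\eta(\e)$ in \eqref{push}. Since $\mu(U)<\infty$, the upper limit in (ii) is at most
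\[
\Big(1-\frac s\rho\Big)^{1-N}\frac{\mu(K^s)}s,\qquad\text{where } K^s=\{0<\Phi_K=d<s\}.
\]
If $x\in K^s$, then $d(z)=d(x)+|x-z|$ for some $z\in K$. So a ray of $d$ joins $x$ to $z$, and $x$ lies on the needle of $d$ through $z$. Thus $K^s$ is covered by needles of $S$ with $\ell_\gamma>\rho$. On these needles $\frac1s\int_0^sJ_\gamma\to J_\gamma(0)$ as $s\to0$. By \eqref{mcp}, for $s\le\rho/4$ these averages are bounded by $2^{N+1}\rho^{-1}\int_\gamma J_\gamma$, which is $\pi$-integrable. We conclude by letting $s\to0$ and using dominated convergence.
\end{proof}

The next function replaces $d$ near the rough parts of $\partial U$, where the layers $\{0<d<\e\}$ may have volume much larger than $\e$.

\begin{lemma}\label{lem:psi}
There are a Lipschitz function $\Psi\ge0$ on $X$, with $\{\Psi>0\}=U$, and a constant $\Lambda<\infty$ such that
\begin{align}
&\Psi(x)\ge2^{1-p}\,d(z)^{p-1}\big(d(z)-|x-z|\big)&&\text{for all }x\in X,\ z\in U,\label{psi1}\\
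&\int_{\{\Psi<\e\}}|\nabla\Psi|^q\,d\mu\le\Lambda\e&&\text{for all }\e>0.\label{psi2}
\end{align}
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$ let $D_k=\{2^k\le d\le2^{k+1}\}$. Ignoring the empty $D_k$, put
\[
\Psi=\max\Big\{0,\ \sup_k2^{k(p-1)}\Phi_{D_k}\Big\}.
\]
Since $d$ is bounded, $\Psi$ is Lipschitz. Inequality \eqref{psi1} follows by choosing $k$ with $z\in D_k$. Together with $\Phi_{D_k}\le d$, it shows that $\{\Psi>0\}=U$.

If $\Phi_{D_k}(x)>0$, then $d(x)\le2^{k+2}$. So at each point of $U$ only finitely many terms are positive, and the supremum is attained. Moreover
\[
\{\Phi_{D_k}\ge2^{k-2}\}\subset\{2^{k-2}\le d\le2^{k+2}\},
\]
and each point belongs to at most five of the sets on the right. Since $(p-1)q=p$, Lemma \ref{lem:layer}(i) with $\rho=2^k$ gives
\[
\int_{\{\Psi<\e\}}|\nabla\Psi|^q\,d\mu\le\sum_k2^{kp}\,\mu\big(0<\Phi_{D_k}<2^{-k(p-1)}\e\big)\le5\cdot2^{N+2}\mu(U)\,\e .\qedhere
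\]
\end{proof}

\section{Proof of the reverse Makai inequality}\label{sec3}

For $\kappa>0$, and $h$ satisfying the hypotheses of Theorem \ref{thm:dual}, set
\begin{gather*}
\T_\kappa(h)=\sup\Big\{\int g\,d\mu-\frac\kappa q\int|\nabla g|^q\,d\mu:\ g\text{ Lipschitz},\ 0\le g\le h\Big\},\\
\D_\kappa(h)=\T_\kappa(h)-\int\Q h\,d\mu .
\end{gather*}
Both terms of $\D_\kappa(h)$ lie between $0$ and $\int h\,d\mu$. Theorem \ref{thm:dual} states that $\D_{\kappa_0}(f)\ge0$ for $\kappa_0=C_{p,N}^{\,1-q}$. Until further notice $N<\infty$.

We call $f$ a \emph{step function} if it satisfies those hypotheses and takes finitely many values. Fix a step function $f\not\equiv0$, and let $a$ be its smallest positive value. We minimize $\D_\kappa$ over the class $\mathcal A(f)$ of the step functions
\[
h_{s,U}=(f-s)\mathbf 1_U,\qquad0\le s\le a,\qquad U\subset\{f>0\}\text{ open}.
\]
The function
\[
G(x)=\inf\Big\{f(y)+\frac{|x-y|^p}p:\ f(y)>0\Big\}
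\]
is continuous, and $G\ge a$. We have
\begin{equation}\label{formula}
\Q h_{s,U}=\min\Big\{\frac{d_U^p}p,\ G-s\Big\}.
\end{equation}
Indeed, the points $y\notin U$ in the definition of $\Q$ give the first term. Those in $U$ give the second term, with the infimum restricted to $U$. Including also the points of $\{f>0\}\setminus U$ does not change the minimum, because $f-s\ge0$ there.

\begin{lemma}\label{lem:exist}
$\D_\kappa$ attains its minimum on $\mathcal A(f)$.
\end{lemma}

\begin{proof}
Let $(s_k,U_k)$ be a minimizing sequence. By the Arzel\`a--Ascoli theorem we may assume that $s_k\to s$ and that $d_{U_k}$ converges uniformly to a $1$-Lipschitz function $d$. Let $U=\{d>0\}\subset\{f>0\}$. Clearly $d\le d_U$, and passing to the limit in the nearest points of $X\setminus U_k$ gives $d\ge d_U$. By \eqref{formula}, $\int\Q h_{s_k,U_k}\,d\mu\to\int\Q h_{s,U}\,d\mu$.

Let $g$ be Lipschitz with $0\le g\le h_{s,U}$, and let $\delta>0$. The function $(g-\delta)_+$ has compact support in $U$, so $(g-\delta)_+\le h_{s_k,U_k}$ for large $k$. Letting $k\to\infty$ and then $\delta\to0$, we get $\T_\kappa(h_{s,U})\le\liminf_k\T_\kappa(h_{s_k,U_k})$.
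\end{proof}

Now let $s<a$ and $U\ne\emptyset$, and write $d=d_U$. The points that are served by the complement of $U$ in \eqref{formula} form the open set
\[
A=\{x\in U:\ d(x)^p/p<G(x)-s\}.
\]

\begin{lemma}\label{lem:A}
Each needle $\gamma$ of $d$ meets $A$ in an interval $(0,r_\gamma)$ with $r_\gamma>0$. Almost everywhere in $U\setminus A$ we have $d^p/p>G-s$.
\end{lemma}

\begin{proof}
Since $G-s\ge a-s>0$, the set $A$ contains an initial piece of each needle. Suppose that $x\in\gamma$ and that $\ell=d(x)$ satisfies $\ell^p/p\le G(x)-s$. Let $x_\lambda\in\gamma$ be the point at level $\lambda\ell$, where $0<\lambda<1$. For every $y$, the triangle inequality and convexity give
\[
|x-y|^p\le(1-\lambda)\ell^p+\lambda^{1-p}|x_\lambda-y|^p .
\]
If $f(y)>0$, we also have $\ell^p\le p(f(y)-s)+|x-y|^p$. Combining the two inequalities,
\[
\frac{(\lambda\ell)^p}p\le\lambda^{p-1}(f(y)-s)+\frac{|x_\lambda-y|^p}p
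\le f(y)-s+\frac{|x_\lambda-y|^p}p-(1-\lambda^{p-1})(a-s).
\]
Taking the infimum over $y$ shows that $x_\lambda\in A$. This proves the first claim. It also shows that $d^p/p=G-s$ at no more than one point of each needle, so this equality holds only on a null subset of $U$.
\end{proof}

For almost every needle of $d$ define
\[
m_\gamma=\int_0^{r_\gamma}J_\gamma\,dt,\qquad\qquad
\beta_\gamma=\frac{m_\gamma}{p\int_0^{r_\gamma}t^{p-1}J_\gamma\,dt}\in(0,\infty).
\]
The number $\beta_\gamma$ will be the speed of the boundary at the foot of $\gamma$. Since $(p-1)(q-1)=1$, Proposition \ref{prop:1d} reads $\beta_\gamma^{1-q}J_\gamma(0)\le C_{p,N}^{\,q-1}m_\gamma$. Hence
\begin{equation}\label{E}
\mathcal E:=\int\beta_\gamma^{1-q}J_\gamma(0)\,d\pi(\gamma)\le\frac{\mu(A)}{\kappa_0}.
\end{equation}
The following necessary condition for minimality goes in the opposite direction. It is the main step of the proof.

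\begin{prop}\label{prop:variation}
Suppose that $h=h_{s,U}$ minimizes $\D_\kappa$ on $\mathcal A(f)$, with $s<a$ and $U\neq\emptyset$. Then $\mu(A)\le\kappa\,\mathcal E$.
\end{prop}

\begin{proof}
\emph{Step 1: the competitor.} Fix $\theta>1$, $M>0$ and $\delta>0$. For $j\in\mathbb Z$, let $S_j$ be the family of needles with $\theta^j\le\beta_\gamma<\theta^{j+1}$, and let $A_j$ be the part of $A$ covered by them. The sets $A_j$ partition $A$ up to a null set. By the definition of $\beta_\gamma$,
\begin{equation}\label{Aj}
\theta^j\int_{A_j}d^{p-1}\,d\mu\le\frac{\mu(A_j)}p .
\end{equation}
Choose finitely many non-empty compact sets $K_j\subset A_j$, $j\in F$, such that
\begin{equation}\label{exhaust}
2^{p-1}M\,\mu\Big(A\setminus\bigcup_{j\in F}K_j\Big)\le\delta .
\end{equation}
With $\Psi$ from Lemma \ref{lem:psi}, put
\[
\Phi=\max\Big\{\frac\Psi M,\ \max_{j\in F}\theta^{-j}\Phi_{K_j}\Big\}.
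\]
This function is Lipschitz, positive in $U$ and zero outside $U$. For $0<\e<a-s$ define
\[
U_\e=\{\Phi>\e\},\qquad h_\e=h_{s+\e,U_\e}\in\mathcal A(f),\qquad\phi_\e=\min\{\Phi,\e\}.
\]

\emph{Step 2: the decrease of $\T_\kappa$.} Let $g$ be Lipschitz with $0\le g\le h_\e$. Then $0\le g+\phi_\e\le h$. Indeed, in $U_\e$ we have $h_\e+\e=h$; in $U\setminus U_\e$ we have $g=0$ and $\phi_\e\le\e\le h$; and outside $U$ both functions vanish. Moreover, $\nabla\phi_\e=0$ in $U_\e$, and $\nabla g=0$ almost everywhere outside $U_\e$. Therefore
\[
\T_\kappa(h)-\T_\kappa(h_\e)\ge\int\phi_\e\,d\mu-\frac\kappa q\int|\nabla\phi_\e|^q\,d\mu .
\]
By monotone convergence, $\e^{-1}\int\phi_\e\,d\mu\to\mu(U)$.

The gradient of $\phi_\e$ vanishes almost everywhere outside $\{0<\Phi<\e\}$. On this set $\Psi<M\e$, so \eqref{psi1} with $z=x$ gives $d\le\eta(\e):=(2^{p-1}M\e)^{1/p}$. Splitting the set according to which term attains the maximum in $\Phi$, we find
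\[
\int|\nabla\phi_\e|^q\,d\mu\le M^{-q}\int_{\{\Psi<M\e\}}|\nabla\Psi|^q\,d\mu
+\sum_{j\in F}\theta^{-jq}\,\mu\big(0<\Phi_{K_j}<\theta^j\e,\ d\le\eta(\e)\big).
\]
By \eqref{psi2} and Lemma \ref{lem:layer}(ii),
\[
\limsup_{\e\to0}\frac1\e\int|\nabla\phi_\e|^q\,d\mu\le M^{1-q}\Lambda+\sum_{j\in F}\theta^{j(1-q)}\int_{S_j}J_\gamma(0)\,d\pi\le M^{1-q}\Lambda+\theta^{q-1}\mathcal E .
\]
Thus
\begin{equation}\label{gain}
\liminf_{\e\to0}\frac{\T_\kappa(h)-\T_\kappa(h_\e)}\e\ge\mu(U)-\frac\kappa q\big(M^{1-q}\Lambda+\theta^{q-1}\mathcal E\big).
\end{equation}

\emph{Step 3: the decrease of $\int\Q h\,d\mu$.} Define $b=\theta^j$ on $K_j$, and $b=2^{p-1}Md^{1-p}$ on the rest of $U$. If $z\in U$ and $|x-z|<d(z)-\e b(z)$, then $\Phi(x)>\e$. For $z\in K_j$ this follows from the definition of $\Phi_{K_j}$, and for the other $z$ from \eqref{psi1}. Hence $d-\e b\le d_{U_\e}\le d$ in $U$, and
\[
0\le\frac{d^p-d_{U_\e}^p}p\le\e\,d^{p-1}b .
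\]
The function $d^{p-1}b$ is bounded in $U$. By \eqref{formula}, the quotient $(\Q h-\Q h_\e)/\e$ is therefore bounded uniformly in $\e$, and it vanishes outside $U$.

At a point of $A$, for small $\e$, both minima in \eqref{formula} are given by the first term, so the quotient is at most $d^{p-1}b$. At almost every point of $U\setminus A$, by Lemma \ref{lem:A}, both are given by the second term for small $\e$, so the quotient equals $1$. Fatou's lemma, together with \eqref{Aj} and \eqref{exhaust}, gives
\begin{equation}\label{loss}
\limsup_{\e\to0}\int\frac{\Q h-\Q h_\e}\e\,d\mu\le\mu(U\setminus A)+\int_Ad^{p-1}b\,d\mu\le\mu(U)-\frac{\mu(A)}q+\delta .
\end{equation}

\emph{Step 4: conclusion.} By minimality, $\T_\kappa(h)-\T_\kappa(h_\e)\le\int(\Q h-\Q h_\e)\,d\mu$. Comparing \eqref{gain} with \eqref{loss}, we obtain
\[
\mu(A)\le\kappa\big(M^{1-q}\Lambda+\theta^{q-1}\mathcal E\big)+q\delta .
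\]
The quantities $\mu(A)$, $\Lambda$ and $\mathcal E$ do not depend on $\theta$, $M$ or $\delta$. Let $\delta\to0$, $M\to\infty$ and $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Suppose first that $N<\infty$, and fix $0<\kappa<\kappa_0$. We prove that $\D_\kappa(f)\ge0$ for all step functions, by induction on the number of positive values of $f$. The case $f\equiv0$ is trivial.

Suppose that $\D_\kappa(f)<0$. Since $f\in\mathcal A(f)$, Lemma \ref{lem:exist} gives a minimizer $h_{s,U}$ with $\D_\kappa(h_{s,U})<0$. In particular $U\ne\emptyset$. Also $s<a$, because $h_{a,U}$ has fewer positive values than $f$. Proposition \ref{prop:variation} and \eqref{E} now give
\[
\mu(A)\le\kappa\,\mathcal E\le\frac\kappa{\kappa_0}\,\mu(A).
\]
This is impossible, since $A$ is open, bounded and non-empty. The induction is complete.

Replacing $g$ by $\lambda g$, where $\lambda^{q-1}=\kappa/\kappa_0$, shows that $\T_{\kappa_0}(f)\ge\lambda\T_\kappa(f)$. Letting $\kappa\to\kappa_0$ proves the theorem for step functions. For a general $f$, use the step functions $f_k=\frac1k\sum_{i\ge1}\mathbf 1_{\{f>i/k\}}$. They satisfy $f-\frac1k\le f_k\le f$, so that $\T_{\kappa_0}(f_k)\le\T_{\kappa_0}(f)$ and $\Q f-\frac1k\le\Q f_k\le\Q f$. All these functions vanish outside the bounded set $\{f>0\}$, and we can let $k\to\infty$.

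Finally, let $N=\infty$ in case (b). Choose $R$ so large that $B_{R-1}$ contains the support of $f$, a zero of $f$, and an interior point of $X$. For large $k$, the weight $w_k=(1-V/k)^k$ satisfies $CD(0,n+k)$ on $X_R=X\cap\overline{B_R}$, because $w_k^{1/k}$ is concave. We apply the theorem there. Restricting the infimum to $X_R$ can only increase $\Q f$, and admissible functions $g$ extend by zero to $X$. Since $C_{p,n+k}\le C_{p,\infty}$, the inequality holds on $X_R$ with the constant $C_{p,\infty}$ and the weight $w_k$. As $w_ke^V\to1$ uniformly on $X_R$ and $0\le g\le f$, we may let $k\to\infty$.
\end{proof}

To deduce the other inequalities we use Young's inequality in the form
\begin{equation}\label{young}
H\xi-\frac{C^{1-q}}q\,\xi^q\le\frac Cp\,H^p\qquad(H,\xi\ge0,\ C>0).
\end{equation}

\begin{proof}[Proof of inequality \eqref{main}]
Take $X=\R^n$, $N=n$ and the Lebesgue measure. Let $\Omega$ be bounded, and let $f=a\mathbf 1_\Omega$ with $a>\max d_\Omega^p/p$. Then $\Q f=d_\Omega^p/p$.

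If $g$ is Lipschitz and $0\le g\le f$, approximating $g$ by $(g-\delta)_+$ shows that $\int g\,dx\le T_q(\Omega)^{1/p}\|\nabla g\|_{L^q}$. Theorem \ref{thm:dual} and \eqref{young} then give
\begin{equation}\label{chain}
\frac1p\int_\Omega d_\Omega^p\,dx\le\T_{\kappa_0}(f)\le\frac{C_{p,n}}p\,T_q(\Omega).
\end{equation}
If $\Omega$ is unbounded, apply this to $\Omega\cap B_R$. As $R\to\infty$, the functions $d_{\Omega\cap B_R}$ increase to $d_\Omega$, while $T_q(\Omega\cap B_R)\le T_q(\Omega)$.
\end{proof}

The same proof gives \eqref{main}, with the constant $C_{p,N}$ and with integrals taken with respect to $\mu$, for open sets in any space $(X,\mu)$ as above.

\begin{proof}[Proof of inequality \eqref{transport}]
Let $H=\|\mu-\nu\|_{\dot H^{-1,p}(\mu)}$, which we may assume finite. Let $f$ be as in Theorem \ref{thm:dual}, and let $g$ be Lipschitz with $0\le g\le f$. Then
\[
\int g\,d\mu\le\int g\,d\nu+H\|\nabla g\|_{L^q(\mu)}\le\int f\,d\nu+H\|\nabla g\|_{L^q(\mu)} .
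\]
Theorem \ref{thm:dual} and \eqref{young} yield
\begin{equation}\label{kant}
\int\Q f\,d\mu-\int f\,d\nu\le\frac{C_{p,N}}p\,H^p .
\end{equation}
By Kantorovich duality \cite[Theorem 5.10]{Villani}, the supremum of the left side over all bounded continuous $f$ equals $\frac1pW_p^p(\mu,\nu)$. Adding a constant, we may assume that $\inf f=0$.

If $X$ is compact, \eqref{kant} applies directly to such an $f$. Otherwise, apply it to $\chi_Rf$, where $0\le\chi_R\le1$ is continuous, compactly supported, and equal to $1$ on the ball of radius $R$ about a fixed point. As $f$ is bounded, for each $x$ we have $\Q(\chi_Rf)(x)=\Q f(x)$ when $R$ is large. Dominated convergence gives \eqref{kant} for $f$.
\end{proof}

\section{On the optimal sets}\label{sec4}

We begin with sharpness. For a ball $B=B_R(z)\subset\R^n$, a direct computation gives
\begin{equation}\label{ball}
\int_Bd_B^p\,dx=|B|R^p\,\frac{np}{n+p}\,B(p,n)=C_{p,n}\int_B\Big|\frac{x-z}n\Big|^p\,dx .
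\end{equation}

\begin{proof}[End of the proofs of Theorems \ref{thm:main} and \ref{thm:transport}]
Let $\Omega$ be a disjoint union of open balls. On each of them, with centre $z$, put $Y(x)=(x-z)/n$, so that $\operatorname{div}Y=1$. Every test function satisfies $\int\varphi\,dx=-\int\nabla\varphi\cdot Y\,dx$. By H\"older's inequality, $T_q(\Omega)\le\int_\Omega|Y|^p\,dx$. In view of \eqref{ball}, equality holds in \eqref{main}.

Now let $\mu$ be uniform on a convex body $X$, and let $B\subset X$ be an open ball. Let $\nu$ be obtained from $\mu$ by spreading the mass of $B$ uniformly on $\partial B$. Since $\nu(B)=0$, we have $W_p^p(\mu,\nu)\ge\int_Bd_B^p\,d\mu$. By the divergence theorem, $\int g\,d(\mu-\nu)=-\int_B\nabla g\cdot Y\,d\mu$, and so
\[
\|\mu-\nu\|^p_{\dot H^{-1,p}(\mu)}\le\int_B|Y|^p\,d\mu .
\]
Again by \eqref{ball}, equality holds in \eqref{transport}.
\end{proof}

Letting $n\to\infty$ in this example shows that $\Gamma(p+1)$ is the best dimension-free constant for log-concave measures.

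Proposition \ref{prop:variation} requires no regularity of the set, so it also identifies the equality cases.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
We have just seen that disjoint unions of balls give equality. Conversely, let $p=q=2$ and let $\Omega$ be a bounded open set with $T(\Omega)=\frac{n+1}{2n}I(\Omega)$.

Take $f=a\mathbf 1_\Omega$ as in \eqref{chain}. Both inequalities there are equalities, so $\D_{\kappa_0}(f)=0$. By Theorem \ref{thm:dual}, $f=h_{0,\Omega}$ minimizes $\D_{\kappa_0}$ on $\mathcal A(f)$. Here $A=\Omega$ and $r_\gamma=\ell_\gamma$. Proposition \ref{prop:variation} now forces equality in \eqref{E}. By the equality case of Proposition \ref{prop:1d}, almost every needle of $d_\Omega$ satisfies
\[
J_\gamma(t)=J_\gamma(0)(1-t/\ell_\gamma)^{n-1}.
\]

Let $z_\gamma$ be the upper endpoint of such a needle. The ball $B_\gamma=B_{\ell_\gamma}(z_\gamma)$ is contained in $\Omega$, and its torsion function is
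\[
u_\gamma(x)=\frac{\ell_\gamma^2-|x-z_\gamma|^2}{2n}.
\]
Let $u\in H^1_0(\Omega)$ solve $-\Delta u=1$. It is smooth and positive in $\Omega$, and $T(\Omega)=\int u\,dx$. By comparison, $u\ge u_\gamma$ in $B_\gamma$. On $\gamma$ we have $|x-z_\gamma|=\ell_\gamma-t$, whence
\[
\int_\gamma u_\gamma J_\gamma\,dt=\frac{J_\gamma(0)\,\ell_\gamma^3}{n^2(n+2)}=\frac{n+1}{2n}\int_\gamma t^2J_\gamma\,dt .
\]
Integrating over the needles,
\[
\int\Big(\int_\gamma(u-u_\gamma)J_\gamma\,dt\Big)d\pi(\gamma)=T(\Omega)-\frac{n+1}{2n}\,I(\Omega)=0 .
\]
So, for almost every $\gamma$, the non-negative harmonic function $u-u_\gamma$ vanishes at some point of $B_\gamma$, and hence throughout $B_\gamma$. Since $u$ is continuous and positive in $\Omega$, the sphere $\partial B_\gamma$ does not meet $\Omega$. Thus $B_\gamma$ is a connected component of $\Omega$. These balls cover almost all of $\Omega$, and every component has positive measure, so every component is a ball.
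\end{proof}

\begin{remark}\label{rem:four}
Some hypothesis on $\mu$ is needed in Theorem \ref{thm:transport}. On $[0,\infty)$, let $\mu$ have density $w(t)=(b-1)(1+t)^{-b}$ with $b>3$, and let $\nu=\delta_0$. Then
\[
W_2^2(\mu,\nu)=\frac2{(b-2)(b-3)},\qquad
\|\mu-\nu\|^2_{\dot H^{-1,2}(\mu)}\le\int_0^\infty\frac{\mu([t,\infty))^2}{w(t)}\,dt=\frac1{(b-1)(b-3)} .
\]
The ratio is at least $2(b-1)/(b-2)$, which tends to Peyre's constant $4$ as $b\to3$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AGS} V. Amato, N. Gavitone, R. Sannipoli, \emph{The Makai inequality in higher dimensions: qualitative and quantitative aspects}, arXiv:2604.14000 (2026).
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, \emph{A PDE approach to a 2-dimensional matching problem}, Probab. Theory Related Fields 173 (2019).
\bibitem{Avk} F. G. Avkhadiev, \emph{Solution of the generalized Saint Venant problem}, Sb. Math. 189 (1998).
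\bibitem{BBC} R. Ba\~nuelos, M. van den Berg, T. Carroll, \emph{Torsional rigidity and expected lifetime of Brownian motion}, J. London Math. Soc. 66 (2002).
\bibitem{BPZ} L. Brasco, F. Prinari, A. C. Zagati, \emph{Sobolev embeddings and distance functions}, Adv. Calc. Var. 17 (2024).
\bibitem{BBP} L. Briani, G. Buttazzo, F. Prinari, \emph{Some inequalities involving perimeter and torsional rigidity}, Appl. Math. Optim. 84 (2021).
\bibitem{Bucur} D. Bucur, \emph{Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian}, Arch. Ration. Mech. Anal. 206 (2012).
\bibitem{CM} F. Cavalletti, A. Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020).
\bibitem{Crasta} G. Crasta, \emph{Estimates for the energy of the solutions to elliptic Dirichlet problems on convex domains}, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004).
\bibitem{Klartag} B. Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. 249 (2017), no. 1180.
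\bibitem{Ledoux} M. Ledoux, \emph{On optimal matching of Gaussian samples}, Zap. Nauchn. Sem. POMI 457 (2017).
\bibitem{Makai} E. Makai, \emph{On the principal frequency of a membrane and the torsional rigidity of a beam}, in: Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press, 1962, 227--231.
\bibitem{Per} M. A. Perelmuter, \emph{A sharp lower bound for torsional rigidity of convex domains}, arXiv:2610.39666 (2026).
\bibitem{Peyre} R. Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. 24 (2018).
\bibitem{PP} G. Pisante, F. Prinari, \emph{Sharp Makai-type inequalities for the best Poincar\'e--Sobolev constants}, arXiv:2604.11973 (2026).
\bibitem{PZ} F. Prinari, A. C. Zagati, \emph{On the sharp Makai inequality}, J. Convex Anal. 31 (2024).
\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
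\end{thebibliography}

\end{document}
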